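\documentclass[12pt]{amsart}

\usepackage{amsthm,amssymb,amsmath}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Partial shadows of squarefree monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Abstract: We disprove the conjecture of Bollob\'as and Eccles that large
partial shadows obey the exact Kruskal--Katona bound, and show that the
bound nevertheless holds for almost every size.

\section{Introduction}

Let $A$ be a set of $m$ squarefree monomials of degree $r$, and let $B$
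be a set of monomials of degree $r-1$ which contains at least $k$
divisors of each member of $A$.

When $k=r$, the least possible size $\partial_k(m)$ of $B$ was found by
Kruskal \cite{Kr} and Katona \cite{Ka}. Their theorem describes the
$f$-vectors of simplicial complexes and the Hilbert functions of ideals
in the exterior algebra. Bollob\'as and Eccles \cite{BE} asked for the
least size $f_{r,k}(m)$ of such a \emph{partial shadow} $B$ when $k<r$.
(They index the problem by the number $r-k$ of divisors which may be
left out.) Multiplying an extremal set of degree $k$ by $r-k$ new
variables shows that $f_{r,k}(m)\leq\partial_k(m)$. Bollob\'as and
Eccles noticed that this inequality can be strict for small $m$, since
$f_{5,4}(6)\leq 12<13=\partial_4(6)$, and conjectured that it is an
equality for all sufficiently large $m$.

Several weaker statements have been proved. Fitch \cite{Fi} treats the
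cases $k\leq 3$. For $k\geq4$ he finds $f_{r,k}(m)$ for infinitely many
$m$, and determines it up to an additive constant in general. Chao and
Yu \cite{CY} obtain the sharp bound for the number of joints formed by a
set of lines. They deduce that Lov\'asz's real-variable form of the
Kruskal--Katona theorem holds for partial shadows, which Bollob\'as and
Eccles had also conjectured. These results leave the exact conjecture
open for every $k\geq4$.

In this paper we show that the conjecture is false whenever $r>k\geq6$,
and that it is true when $k=4$. We also show that it fails only rarely.
For fixed $r>k\geq 6$, the number of $m\leq M$ with
$f_{r,k}(m)<\partial_k(m)$ lies between constant multiples of
\[
M^{(\lfloor k/3\rfloor-1)/k}\qquad\text{and}\qquad M^{(k-3)/k}.
\]
The upper bound also holds for $k=5$, but in that one case we do not
decide whether the number of exceptions is finite.

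Our method is adapted from Hoefel and Mermin's study \cite{HM} of
Gotzmann ideals, the ideals whose Hilbert functions grow as slowly as
possible. By exchanging one monomial for another, they show that a
squarefree Gotzmann ideal either contains a variable or is divisible by
one, and then they remove that variable and induct. In the squarefree
ring they decompose along a variable and compress the two summands. We
show that a minimal partial shadow is divisible by $r-k$ variables, up to
boundedly many monomials, and then try to exchange those monomials away.
The counterexamples occur at sizes where this exchange cannot be made.

Section 2 fixes notation and states the results that we quote. In
section 3 we find the common factor, and use it to compute $f_{r,k}(m)$
and describe the extremal sets for almost all $m$. Section 4 concerns the
remaining values of $m$. It contains the counterexamples (Theorem
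\ref{counter}) and the proof of the conjecture for $k=4$ (Theorem
\ref{four}).

\section{Background and Notation}

All monomials are squarefree, in an unlimited supply of variables, and we
identify a monomial with the set of variables dividing it. If $Y$ is a
set of variables, $Y^{(d)}$ is the set of degree $d$ monomials in $Y$.
The \emph{shadow} $\partial C$ of a set $C$ of degree $d$ monomials
consists of their divisors of degree $d-1$.

\begin{definition}
A \emph{$k$-pair of degree $r$} is a pair $(A,B)$ of finite sets of
monomials, of degrees $r$ and $r-1$ respectively, such that every member
of $A$ has at least $k$ divisors in $B$. We always assume $r\geq k$. We
write $f_{r,k}(m)$ for the minimum of $|B|$ over such pairs with $|A|=m$,
and $\partial_k(m)$ for $f_{k,k}(m)$.
\end{definition}

Two distinct monomials of degree $r-1$ divide at most one monomial of
degree $r$. Hence every $k$-pair satisfies
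\begin{equation}\label{pairs}
\binom k2|A|\leq\binom{|B|}{2}.
\end{equation}
This gives $f_{r,2}=\partial_2$, and $f_{r,1}=\partial_1$ is trivial.

Every integer $m\geq0$ has a unique \emph{$k$-th Macaulay representation}
\[
m=\binom{a_k}{k}+\dots+\binom{a_1}{1},\qquad a_k>\dots>a_1\geq0.
\]
For $k\geq2$, let $\varphi_k(b)$ be the largest $m$ with
$\partial_k(m)\leq b$. For example, $\varphi_3(b)$ is the greatest number
of triangles in a graph with $b$ edges. A \emph{colex segment} is an
initial segment of the monomials of some degree in the colexicographic
order.

\begin{theorem}[Kruskal \cite{Kr}, Katona \cite{Ka}]\label{KK}
The shadow of the colex segment of degree $k$ and size $m$ is a colex
segment of size $\partial_k(m)$. In terms of the Macaulay representations
$m=\sum_{i=1}^k\binom{a_i}{i}$ and $b=\sum_{i=1}^{k-1}\binom{c_i}{i}$,
\[
\partial_k(m)=\sum_{i:\,a_i\geq i}\binom{a_i}{i-1},
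\qquad
\varphi_k(b)=\sum_{i=1}^{k-1}\binom{c_i}{i+1}.
\]
\end{theorem}

In particular, $\partial_k(m)$ is asymptotic to a positive constant times
$m^{(k-1)/k}$.

\begin{definition}
A set $C$ of degree $k$ monomials is \emph{extremal} if
$|\partial C|=\partial_k(|C|)$. A $k$-pair $(A,B)$ is \emph{exceptional}
if $|B|<\partial_k(|A|)$, or equivalently if $|A|>\varphi_k(|B|)$.
\end{definition}

A set $C$ in the variables $x_1,\dots,x_n$ is extremal exactly when the
complementary monomials span a Gotzmann subspace of
$\Bbbk[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2)$ in the sense of \cite{HM}.

The following bound is due to Lov\'asz \cite{Lo} when $r=k$.

\begin{theorem}[Chao, Yu \cite{CY}]\label{CY}
If $(A,B)$ is a $k$-pair and $|A|=\binom{\xi}{k}$ for a real number
$\xi\geq k$, then $|B|\geq\binom{\xi}{k-1}$.
\end{theorem}

\begin{definition}[$x$-decomposition]
Let $C$ be a set of monomials and $x$ a variable. The
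\emph{$x$-decomposition} of $C$ is the unique expression $C=C_0\cup xC_1$
in which $x$ divides no member of $C_0$ or $C_1$.
\end{definition}

The next lemma is the compression used in \cite[Section 4]{HM}, written
for lower shadows. It is a familiar step in proofs of Theorem \ref{KK};
compare \cite{Fr}.

\begin{lemma}\label{compress}
Let $k\geq2$, and let $C=C_0\cup xC_1$ have degree $k$, with $|C_0|=m_0$
and $|C_1|=m_1$. Then
\[
|\partial C|\geq\max\{\partial_k(m_0),m_1\}+\partial_{k-1}(m_1)
\geq\partial_k(m_0+m_1).
\]
\end{lemma}
\begin{proof}
The $x$-decomposition of $\partial C$ is
$(\partial C_0\cup C_1)\cup x\,\partial C_1$, which gives the first
inequality. It becomes an equality if $C_0$ and $C_1$ are replaced by
colex segments in the other variables, because $\partial C_0$ and $C_1$
are then nested. This gives the second inequality.
\end{proof}

\section{Partial Shadows of Typical Size}

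Throughout this section $k\geq3$ is fixed, and the constants in
$O(\cdot)$ depend only on $k$. No estimate will depend on $r$. We will
show in Theorem \ref{typical} that $f_{r,k}(m)=\partial_k(m)$ unless the
last three terms of the Macaulay representation of $m$ are small. The
first task is to find a common factor.

\begin{notation}
Given a $k$-pair $(A,B)$, choose for each $u\in A$ a set $D(u)$ of
exactly $k$ variables $x$ dividing $u$ with $u/x\in B$. We say that $u$
\emph{uses} these $k$ divisors. The \emph{core} of $u$ is the monomial
$u\smallsetminus D(u)$, which has degree $r-k$.
\end{notation}

The next proof counts walks, a method which Fitch \cite{Fi} also applies
to this problem.

\begin{lemma}\label{most}
Let $\delta>0$. If $(A,B)$ is a $k$-pair with $|B|\leq\partial_k(|A|)$,
and $m=|A|$ is large in terms of $k$ and $\delta$, then at least
$(1-\delta)m$ members of $A$ have the same core.
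\end{lemma}
\begin{proof}
Fix a small $\varepsilon>0$ and put $t=\varepsilon m^{1/k}$. The symbol
$o(\cdot)$ refers to $m\to\infty$ with $k$ and $\varepsilon$ fixed. As
long as some member of $B$ is used by fewer than $t$ of the remaining
members of $A$, delete it together with the monomials which use it. We
lose at most $t|B|=O(\varepsilon m)$ members of $A$. Let $A'$ be the set
which remains.

Define the \emph{distance} between $u$ and $v$ to be
$|v\smallsetminus u|$, and fix $u\in A'$. Suppose that $v\in A'$ is at
distance $i$ from $u$ and that some $x\in D(v)$ divides $u$. At least $t$
members of $A'$ have the form $yv/x$, and $y$ divides $u$ for at most
$i+1$ of them. The others are at distance $i+1$ from $u$. A given $v'$ at
distance $i+1$ arises in this way from at most $(i+1)^2$ monomials $v$,
since $x\in u\smallsetminus v'$ and $y\in v'\smallsetminus u$.

We apply this twice. If $i<k$, then $D(v)$ must meet $u$. By induction on
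$i$, the number of members of $A'$ at distance $k$ from $u$ is at least
$(t-k)^k/(k!)^2$. For large $m$ this is at least $2\eta m$, where
$\eta>0$ depends only on $k$ and $\varepsilon$. Taking $i=k$, we see that
at most $(k+1)^2m/(t-k-1)=o(m)$ of these monomials $v$ satisfy
$D(v)\cap u\neq\varnothing$. The rest have $D(v)=v\smallsetminus u$, so
their core is $\gcd(u,v)$.

By symmetry, $u$ and $v$ have the same core for all but $o(m^2)$ of the
pairs $u,v\in A'$ at distance $k$. Call a core \emph{popular} if it
belongs to at least $\eta m$ members of $A$. A member of $A'$ whose core
is not popular lies in at least $\eta m$ of the excluded pairs, so there
are $o(m)$ such members.

Let $w_1,\dots,w_p$ be the popular cores, so that $p\leq1/\eta$. For
$i\neq j$ choose a variable $y_{ij}\in w_j\smallsetminus w_i$. Let $A_i$
consist of the members of $A$ which have core $w_i$ and are divisible by
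no $y_{ij}$. If $u$ has core $w_i$ and $y_{ij}$ divides $u$, then
$u/y_{ij}\in B$. Hence the last condition removes at most $p^2|B|=o(m)$
monomials, and
\[
\sum_i|A_i|\geq(1-O(\varepsilon)-o(1))m.
\]
The monomials used by $A_i$ are divisible by $w_i$ and by no other $w_j$.
Therefore $\sum_i\partial_k(|A_i|)\leq|B|\leq\partial_k(m)$. If
$\mu=\max_i|A_i|$, it follows that
\[
\mu^{-1/k}\sum_i|A_i|\leq\sum_i|A_i|^{(k-1)/k}\leq(1+o(1))m^{(k-1)/k}.
\]
Thus $\mu\geq(1-O(\varepsilon)-o(1))m$, and we may take $\varepsilon$ as
small as we like.
\end{proof}

Compression improves the error $\delta m$ to a constant.

\begin{proposition}\label{factor}
There is a constant $K=K(k)$ with the following property. If $(A,B)$ is a
$k$-pair of degree $r$ with $|B|\leq\partial_k(|A|)$, then some monomial
$w$ of degree $r-k$ is the core of all but at most $K$ members of $A$,
and divides all but at most $K$ members of $B$.
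\end{proposition}
\begin{proof}
We may assume that $m=|A|$ is large. Let $w$ be the core given by Lemma
\ref{most} for a small $\delta\leq\frac12$. Suppose that $j\leq\delta m$
members of $A$ have a different core, and that $\beta$ members of $B$ are
not divisible by $w$. The monomials with core $w$ use at least
$Q=\partial_k(m-j)$ multiples of $w$, so
\[
\beta\leq\partial_k(m)-\partial_k(m-j).
\]

If $u\in A$ is divisible by $w$ but has a different core, then it uses
some $v$ which is not divisible by $w$, and $u=\lcm(v,w)$. There are at
most $\beta$ such $u$. The members of $A$ and of $B$ which are not
divisible by $w$ form a $k$-pair, to which we apply Theorem \ref{CY}.
Together these bounds give
\begin{equation}\label{jbound}
j^{(k-1)/k}=O(\beta).
\end{equation}

By Lemma \ref{compress}, we have
$\partial_k(n+i)\leq\partial_k(n)+\partial_{k-1}(i)$ whenever $n\geq m-j$
and $i\leq Q$. If $j>Q$, then
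\[
\beta\leq\lceil j/Q\rceil\,\partial_{k-1}(Q)=O(jm^{-1/k})
=O(\delta^{1/k}j^{(k-1)/k}),
\]
which contradicts \eqref{jbound} when $\delta$ is small. So $j\leq Q$,
and $\beta\leq\partial_{k-1}(j)=O(j^{(k-2)/(k-1)})$. Since
$\frac{k-2}{k-1}<\frac{k-1}{k}$, comparison with \eqref{jbound} shows
that $j$ and $\beta$ are bounded.
\end{proof}

Proposition \ref{factor} implies that
$f_{r,k}(m)\geq\partial_k(m)-kK$, which recovers Fitch's additive
estimate. To remove the constant, we exchange the members of $B$ which
are not divisible by $w$ for monomials which are.

\begin{lemma}\label{exchange}
Let $(A,B)$ be a $k$-pair of degree $r$, and let $w$ have degree $r-k$.
Suppose that exactly $e$ members of $A$ and $\beta$ members of $B$ are
not divisible by $w$. Then
\[
|A|\leq\varphi_k(|B|-t)+t+e\qquad\text{for all }0\leq t\leq\beta.
\]
Moreover, if $e=0$ then $|\partial(\frac1wA)|\leq|B|$.
\end{lemma}
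\begin{proof}
A \emph{gap} is a pair $(u,v)$ in which $u\in A$, $v\notin B$ is a
divisor of $u$ of degree $r-1$, and $w$ divides $v$. Suppose that
$u\in A$ is a multiple of $w$ and lies in $g$ gaps. Then only $k-g$ of
its divisors in $B$ are multiples of $w$, so at least $g$ are not. A
member of $B$ which is not a multiple of $w$ divides at most one such
$u$. Hence there are at most $\beta$ gaps.

Remove from $A$ and $B$ all monomials not divisible by $w$. By adjoining
at most $\beta-t$ monomials to $B$, we can leave at most $t$ gaps. Delete
the members of $A$ which lie in these gaps, and divide by $w$. What
remains of $A$ is a set of at least $|A|-e-t$ monomials of degree $k$
whose shadow has size at most $|B|-t$. This proves the inequality, and
the last assertion is the case $e=t=0$ of the construction.
\end{proof}

\begin{theorem}\label{typical}
For each $k\geq3$ there is a constant $N$ such that the following hold
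for all $r\geq k$. Let $m=\sum_{i=1}^k\binom{a_i}{i}$ be a Macaulay
representation.
\begin{itemize}
\item[(i)] If $a_3\geq N$, then $f_{r,k}(m)=\partial_k(m)$.
\item[(ii)] If $a_2\geq N$, then a set $A$ of $m$ monomials of degree $r$
belongs to a $k$-pair with $|B|=\partial_k(m)$ if and only if $A=wC$,
where $C$ is extremal of degree $k$ and $w$ is a monomial in other
variables.
\end{itemize}
\end{theorem}
\begin{proof}
Take $N=2K+4$, with $K$ as in Proposition \ref{factor}. Put
\[
m_0=\sum_{i\geq3}\binom{a_i}{i},\qquad
b_0=\sum_{i\geq3}\binom{a_i}{i-1},\qquad m'=m-m_0.
\]
Theorem \ref{KK} gives $\partial_k(m)=b_0+\partial_2(m')$ with
$\partial_2(m')\leq a_3$. It also gives
\[
\varphi_k(b_0-1)=m_0-(a_3-2),\qquad
\varphi_k(b_0+i)=m_0+\binom i2\quad(0\leq i<a_3).
\]

For (i), suppose that $(A,B)$ is exceptional with $|A|=m$. After
enlarging $B$, we have $|B|=\partial_k(m)-1=b_0+j$ with $-1\leq j<a_3$.
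Choose $w$ by Proposition \ref{factor}, and define $e,\beta\leq K$ as in
Lemma \ref{exchange}. That lemma with $t=0$ shows that $e>0$, so
$\beta\geq k\geq3$.

If $\beta>j$, we take $t=j+1$ and obtain
$m\leq m_0-(a_3-2)+2K<m_0$, which is absurd. If $\beta\leq j$, we take
$t=\beta-1$. By \eqref{pairs},
$e\leq\frac13\binom\beta2\leq\binom{\beta-1}{2}$, and therefore
\[
\binom j2-\binom{j-t}2\geq\binom\beta2=t+\binom{\beta-1}2\geq t+e.
\]
Now Lemma \ref{exchange} gives $m\leq m_0+\binom j2=\varphi_k(|B|)$, so
the pair was not exceptional.

For (ii), let $(A,B)$ be a $k$-pair with $|A|=m$ and
$|B|=\partial_k(m)=b_0+j$. Then $j=\partial_2(m')\geq a_2$ and
$m'>\binom{j-1}2$. Choose $w$, $e$ and $\beta$ as before. If
$\beta\geq2$, then Lemma \ref{exchange} with $t=2$ gives
$m'\leq\binom{j-2}2+2+K\leq\binom{j-1}2$, a contradiction. So
$\beta\leq1$, which forces $e=0$, and $\frac1wA$ is extremal by the same
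lemma. For the converse, take $B=w\,\partial C$.
\end{proof}

If $m\leq M$, then every $a_i$ is $O(M^{1/k})$, so it is easy to count
the sizes which Theorem \ref{typical} does not cover.

\begin{corollary}\label{count}
Let $k\geq3$. For all but $O(M^{(k-3)/k})$ integers $m\leq M$, the
equality $f_{r,k}(m)=\partial_k(m)$ holds for every $r\geq k$.
\end{corollary}

\section{Partial Shadows of the Remaining Sizes}

For $k=3$, Theorem \ref{typical} covers all large $m$. For $k\geq4$ it
misses infinitely many values, and it is natural to ask whether a more
careful exchange would reach them. In general it cannot.

\begin{example}\label{seven}
Let $Y=\{x_1,\dots,x_a\}$ with $a\geq7$, let $s$ and $z$ be two more
variables, and put $W=szx_1\cdots x_6$. Define
\begin{align*}
A&=sY^{(6)}\cup\{W/s,\ W/x_1,\dots,W/x_6\},\\
B&=sY^{(5)}\cup\{W/(sx_i):1\leq i\leq6\}
\cup\{W/(x_ix_j):1\leq i<j\leq6,\ i+j\neq7\}.
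\end{align*}
The monomial $W/x_i$ has one divisor in each of the first two parts of
$B$ and four in the third, while $W/s$ has six in the second part. Hence
$(A,B)$ is a $6$-pair of degree $7$. We have $|A|=\binom a6+7$ and
\[
|B|=\binom a5+18<\binom a5+19=\partial_6(|A|).
\]
\end{example}

\subsection{Constructing Exceptional Pairs}

The seven extra monomials in Example \ref{seven} are modeled on the small
example of Bollob\'as and Eccles. The new point is that six of them
receive a divisor from the large set $sY^{(5)}$ at no cost. The same can
be done further down the Macaulay representation.

\begin{proposition}\label{construct}
Let $2\leq h<k<r$ and $a_k>\dots>a_{h+1}\geq h+2$. If
$m=\sum_{i=h+1}^k\binom{a_i}{i}+h+2$, then
\[
f_{r,k}(m)\leq\partial_k(m)+k-\left\lfloor\frac{3h-1}2\right\rfloor.
\]
\end{proposition}
\begin{proof}
For $h<i\leq k$, put $z_i=x_{a_i+1}$ and $Y_i=\{x_1,\dots,x_{a_i}\}$. The
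colex segment $L$ of degree $k$ and size $m-h-2$ and its shadow are
\[
L=\bigcup_{i=h+1}^kz_k\cdots z_{i+1}Y_i^{(i)},\qquad
\partial L=\bigcup_{i=h+1}^kz_k\cdots z_{i+1}Y_i^{(i-1)}.
\]
Since $h+2=\binom{h+1}{h}+\binom{h-1}{h-1}$, Theorem \ref{KK} gives
\[
\partial_k(m)=|\partial L|+\binom{h+1}2+h-1.
\]

Let $w$ be a product of $r-k$ new variables, let $s$ be one of them, and
put $W=wz_k\cdots z_{h+1}x_1\cdots x_{h+1}$. This monomial has degree
$r+1$. The set
\[
A=wL\cup\{W/s,\ W/x_1,\dots,W/x_{h+1}\}
\]
has $m$ members. Fix a matching of $\lfloor\frac{h+1}2\rfloor$ pairs in
$\{1,\dots,h+1\}$, and let $B$ consist of $w\,\partial L$ and the
monomials
\begin{align*}
&W/(x_ix_j)&&\text{for $i<j\leq h+1$ with $\{i,j\}$ not in the matching},\\
&W/(sx_j)&&\text{for $j\leq h+1$},\\
&W/(sz_i)&&\text{for $h+2\leq i\leq k$}.
\end{align*}
The last two rows give $k$ divisors of $W/s$. For $j\leq h+1$, the
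monomial $W/x_j$ has the $k-h$ divisors $W/(x_jz_i)\in w\,\partial L$, at
least $h-1$ divisors in the first row, and one in the second. So $(A,B)$
is a $k$-pair, and
\[
|B|=|\partial L|+\binom{h+1}2-\left\lfloor\frac{h+1}2\right\rfloor+k.
\qedhere
\]
\end{proof}

\begin{theorem}\label{counter}
The Bollob\'as--Eccles conjecture is false for all $r>k\geq6$. More
precisely, there is a constant $c=c(k)>0$ such that, for large $M$, at
least $cM^{(\lfloor k/3\rfloor-1)/k}$ integers $m\leq M$ satisfy
$f_{r,k}(m)<\partial_k(m)$. Moreover,
\[
f_{r,k}(m)\leq\partial_k(m)-\lfloor k/2\rfloor+2
\qquad\text{for $m=\binom ak+k+1$ and all $a>k$.}
\]
\end{theorem}
\begin{proof}
Take $h=\lceil2k/3\rceil+1$ in Proposition \ref{construct}. Then
$k-h=\lfloor k/3\rfloor-1\geq1$ and $\lfloor\frac{3h-1}2\rfloor\geq k+1$,
so $f_{r,k}(m)<\partial_k(m)$. Different choices of $a_k,\dots,a_{h+1}$
give different values of $m$, and $m<\binom{a_k+1}{k}$. Counting the
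choices with $\binom{a_k+1}{k}\leq M$ proves the first assertion. The
second is the case $h=k-1$.
\end{proof}

Thus the additive constant in Fitch's estimate is necessary, and it grows
with $k$. There is a geometric consequence as well. A \emph{joint} of a
set of lines in $\mathbb R^k$ is a point lying on $k$ of the lines with
independent directions. Intersections of generic hyperplanes give $b$
lines with $\varphi_k(b)$ joints, and by \cite{CY} this is optimal when
$b$ has the form $\binom a{k-1}$.

\begin{corollary}
If $k\geq6$, then for infinitely many $b$ there are $b$ lines in
$\mathbb R^k$ with more than $\varphi_k(b)$ joints.
\end{corollary}
\begin{proof}
We use the translation from \cite{CY}. Let $(A,B)$ be a large exceptional
$k$-pair of degree $r$, and assign to the variables hyperplanes in
general position in $\mathbb R^r$. The members of $A$ become points and
the members of $B$ become lines. Each point lies on $k$ lines with
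independent directions. A generic linear projection to $\mathbb R^k$
preserves this property, and keeps the points and the lines distinct.
\end{proof}

\subsection{Decomposing $4$-Pairs}

We now prove the conjecture for $k=4$. By Theorem \ref{typical}, only the
sizes $m=\binom a4+O(1)$ remain. We first show that a minimal pair of
such a size contains a multiple of some $Y^{(3)}$ with $|Y|=a$. Then we
remove the variables of the common factor one at a time.

The first lemma is a stability statement in the spirit of Keevash
\cite{Ke}. We prove the version that we need.

\begin{lemma}\label{stable}
Fix an integer $J\geq1$, and let $a$ be large in terms of $J$. Let $C$ be
a set of degree $4$ monomials with
$\bigl||C|-\binom a4\bigr|\leq J$ and $|\partial C|\leq\binom a3+J$. Then
$Y^{(3)}\subseteq\partial C$ for some set $Y$ of $a$ variables.
\end{lemma}
\begin{proof}
Put $T=\binom{a-1}3$. Let $C=C_0\cup xC_1$ be the decomposition along any
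variable, and let $d=|C_1|$. We claim that $d\leq J'$ or $d\geq T-J'$,
where $J'$ depends only on $J$.

We may assume that $d'=T-J-d$ is positive. Then
$|C_0|\geq\binom{a-1}4+d'$, so $\partial_4(|C_0|)\geq T+\partial_3(d')$.
Lemma \ref{compress} now gives
\[
\partial_3(d)+\partial_3(d')\leq\binom{a-1}2+J=\rho(d+d'+J)+J,
\qquad\text{where }\rho=\frac3{a-3}.
\]
If $p=\binom\xi3\geq1$, then $\partial_3(p)\geq3p/(\xi-2)$ by Theorem
\ref{CY}. Hence $\rho p\leq\partial_3(p)$ for $p\leq T$, and, since $a$
is large, $\rho p\leq\frac9{10}\partial_3(p)$ for $p\leq T/2$. It follows
that $\frac1{10}\partial_3(\min\{d,d'\})\leq2J$, which proves the claim.

Call $x$ \emph{light} if $d\leq J'$, and let $Y$ be the set of all other
variables. Since $|Y|(T-J')\leq4|C|\leq aT+4J$, we have $|Y|\leq a$. As
long as a light variable divides some member of $C$, delete all its
multiples from $C$. Each step removes at most $J'$ monomials and makes
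the shadow smaller. There are at most $J$ steps, because
$\varphi_4(\binom a3-1)=\binom a4-(a-3)$ and $a$ is large. So at least
$\binom a4-J-JJ'$ members of $C$ lie in $Y^{(4)}$, and $|Y|=a$. Each
member of $Y^{(3)}$ divides $a-3$ members of $Y^{(4)}$, and one of these
must be in $C$.
\end{proof}

For the rest of the section we write $\varphi$ for $\varphi_3$, so that
$\varphi(\binom n2+j)=\binom n3+\binom j2$ for $0\leq j<n$. We will use
the following values.
\begin{center}
\begin{tabular}{c|cccccccccccc}
$b$&4&5&6&7&8&9&10&11&12&13&14&15\\
$\varphi(b)$&1&2&4&4&5&7&10&10&11&13&16&20\\ \hline
$b$&16&17&18&19&20&21&22&23&24&25&26&27\\
$\varphi(b)$&20&21&23&26&30&35&35&36&38&41&45&50
\end{tabular}
\end{center}

\begin{lemma}\label{numbers}
Let $(A,B)$ be a $4$-pair with $e=|A|\geq1$ and $\beta=|B|$. Then
$\beta\geq4$, and for $\beta=4,5,6,7,8,9$ we have $e\leq1,1,1,2,2,3$
respectively. In all cases,
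\[
e\leq\varphi(\beta)\qquad\text{and}\qquad e+\beta+4\leq\varphi(\beta+6).
\]
\end{lemma}
\begin{proof}
Two members of $A$ share at most one divisor in $B$. So $e\geq1,2,3,4$
implies $\beta\geq4,7,9,10$ respectively. This proves the first sentence,
and the two inequalities for $\beta\leq9$ follow from the table.

Now let $\beta\geq10$, and choose an integer $q\geq5$ with
$\binom q3\leq\beta<\binom{q+1}3$. Theorem \ref{CY} gives
$e\leq\beta(q-2)/4$. If $b=\binom n2+j$ with $0\leq j<n$, then
\[
6\varphi(b)-(2n-5)b=\tfrac12(n-2j)(n-2j-1)+j^2+j\geq0.
\]
Consequently
\begin{equation}\label{linear}
\varphi(b)\geq\frac{(2n-5)b}6\qquad\text{whenever }b\geq\binom n2.
\end{equation}
Taking $n=q$, we get $\varphi(\beta)\geq(2q-5)\beta/6\geq e$.

It remains to prove the second inequality. If $\beta\leq20$, write
$\beta=\binom\xi3$ with $5\leq\xi\leq6$. The function
$\binom\xi3-\binom\xi4=\xi(\xi-1)(\xi-2)(7-\xi)/24$ is log-concave on
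this interval and equals $5$ at both ends. Thus $e\leq\beta-5$ by Theorem
\ref{CY}, and the table shows that $2\beta-1\leq\varphi(\beta+6)$. If
$\beta=21$, then $e+\beta+4\leq46<\varphi(27)$. If $\beta\geq22$, then
$q\geq6$ and $\beta+6\geq\binom{q+2}2$. By \eqref{linear} with $n=q+2$,
\[
\varphi(\beta+6)-(e+\beta+4)\geq\frac{(q-8)\beta}{12}+2q-5.
\]
The right side is positive for $q\geq8$. It is also positive for $q=6$
and $q=7$, where $\beta<35$ and $\beta<56$ respectively.
\end{proof}

\begin{proposition}\label{overclique}
Let $(A,B)$ be a $4$-pair of degree $r$. Let $w$ have degree $r-4$, and
let $Y$ be a set of $a\geq4$ variables not dividing $w$. If
$wY^{(3)}\subseteq B$ and $|B|<\binom{a+1}3$, then $(A,B)$ is not
exceptional.
\end{proposition}
\begin{proof}
We induct on $r$, the case $r=4$ being trivial. Let $s$ be a variable
dividing $w$, put $w'=w/s$, and take the $s$-decompositions
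\[
A=A_0\cup sA_1,\qquad B=B_0\cup sB_1.
\]
Then $(A_0,B_0)$ is a $4$-pair and $w'Y^{(3)}\subseteq B_1$. Put
$e=|A_0|$, $\beta=|B_0|$ and $l=|B_1|-\binom a3$. By Theorem \ref{KK},
we must prove that $|A|\leq\binom a4+\varphi(l+\beta)$.

Every member of $A_1$ has at least three divisors in $B_1$. Call it
\emph{deficient} if it has exactly three. A deficient monomial belongs to
$B_0$, so there are at most $\beta$ of them. If $e=0$, we adjoin to $B_1$
a fourth divisor of each deficient monomial and apply the induction
hypothesis. So assume that $e\geq1$.

Let $X=A_1\smallsetminus w'Y^{(4)}$ and $n=|X|$. It suffices to show that
\begin{equation}\label{goal}
n+e\leq\varphi(l+\beta).
\end{equation}
The members of $X$ which are not deficient, together with $w'Y^{(4)}$,
form a $4$-pair with $B_1$. By induction,
\begin{equation}\label{first}
n\leq\varphi(l)+\beta.
\end{equation}
A monomial of degree $r-1$ with two divisors in $w'Y^{(3)}$ is their
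least common multiple, and so lies in $w'Y^{(4)}$. Hence each member of
$X$ has at least two divisors among the other $l$ members of $B_1$, and
at least three unless it is deficient. Counting pairs of divisors as in
\eqref{pairs}, we find that
\begin{equation}\label{second}
n\leq\binom l2\qquad\text{and}\qquad3n\leq\binom l2+2\beta.
\end{equation}

Suppose that $l\geq6$. The colex graphs with $l$ and $\beta+6$ edges both
contain $K_4$. Gluing them along a copy of $K_4$ shows that
$\varphi(l+\beta)\geq\varphi(l)+\varphi(\beta+6)-4$. By Lemma
\ref{numbers} this is at least $\varphi(l)+\beta+e$, so \eqref{goal}
follows from \eqref{first}.

Suppose next that $\binom l2\leq\beta$. The colex graph with $\beta$
edges contains $K_l$. Joining a new vertex to this clique shows that
$\varphi(l+\beta)\geq\varphi(\beta)+\binom l2$. This is at least $e+n$ by
Lemma \ref{numbers} and \eqref{second}.

Since $\beta\geq4$, eight cases are left. We bound $n$ by the second
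inequality of \eqref{second}, and $e$ by Lemma \ref{numbers}.
\begin{center}
\begin{tabular}{c|cc|cccccc}
$l$&4&4&5&5&5&5&5&5\\
$\beta$&4&5&4&5&6&7&8&9\\ \hline
bound for $n$&4&5&6&6&7&8&8&9\\
bound for $e$&1&1&1&1&1&2&2&3\\
$\varphi(l+\beta)$&5&7&7&10&10&11&13&16
\end{tabular}
\end{center}
In each column \eqref{goal} holds.
\end{proof}

\begin{theorem}\label{four}
There is a constant $M$ such that $f_{r,4}(m)=\partial_4(m)$ for all
$m\geq M$ and all $r\geq4$.
\end{theorem}
\begin{proof}
Suppose that $(A,B)$ is an exceptional $4$-pair and that $m=|A|$ is
large. By Theorem \ref{typical}, $m=\binom a4+m'$, where
$0\leq m'<\binom N3$ and $a$ is large. Hence
$|B|<\binom a3+\binom N2<\binom{a+1}3$. Choose $w$ by Proposition
\ref{factor}, and let $wC$ be the set of members of $A$ with core $w$.
Then $m-K\leq|C|\leq m$ and $w\,\partial C\subseteq B$. By Lemma
\ref{stable}, $B$ contains $wY^{(3)}$ for a set $Y$ of $a$ variables.
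This contradicts Proposition \ref{overclique}.
\end{proof}

The conjecture is therefore true for $k\leq4$ and false for $r>k\geq6$.
For $k=5$, Corollary \ref{count} leaves at most $O(M^{2/5})$ exceptions
up to $M$. The construction of Proposition \ref{construct} with $h=4$
meets the Kruskal--Katona bound exactly without beating it, and we do not
know whether any large exceptional $5$-pair exists.

\end{document}
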